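\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\tz}{{\mathbb T}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ac}{A_{\rm cone}}
\newcommand{\Ab}{A_{\rm bdy}}
\newcommand{\At}{A_{\rm tor}}

\begin{document}

\title[Universal Sectorial Differential Operators]
{Universal Sectorial Differential Operators and the Failure of the Bounded $H_\infty$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sectorial operator in $L_p$, $1<p<\infty$, is a high energy limit of a sectorial scalar differential operator with real-analytic coefficients. The latter can be taken to be a cone differential operator that is elliptic away from the tips, the Laplacian on a compact manifold with a differential boundary condition, or an operator on the three-torus. Each of these classes contains an operator that generates an analytic semigroup in all $L_p$, has a bounded $H_\infty$-calculus for no $p$, not even for $p=2$, and has maximal regularity only for $p=2$.
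\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a parabolic equation, resolvent estimates yield an analytic semigroup. A bounded $H_\infty$-calculus in the sense of McIntosh \cite{Mc} also yields maximal regularity and identifies the domains of fractional powers, see \cite{Ha}, \cite{KW}. This paper asks whether, for differential operators, the second property is really stronger than the first.

For $0<\theta<\pi$ put
$$\Lambda=\Lambda(\theta)=\{re^{i\varphi}\mid r\ge0,\ \theta\le\varphi\le2\pi-\theta\}.$$
We call a closed, densely defined operator $B$ \emph{sectorial} with respect to $\Lambda$, with constant $M$, if $\|\lambda(B-\lambda)^{-1}\|\le M$ for $0\ne\lambda\in\Lambda$. If such a bound holds for large $\lambda\in\Lambda$, we call $B$ \emph{sectorial at infinity}; then $c+B$ is sectorial and invertible for large $c>0$. For $\theta'>\theta$ let $H(\theta')$ consist of the holomorphic functions on $\cz\setminus\Lambda(\theta')$ that decay like a power at $0$ and at $\infty$. For sectorial $B$ and $f\in H(\theta')$ one sets
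\begin{equation}\label{dunford}
f(B)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)(\lambda-B)^{-1}\,d\lambda .
\end{equation}
We say that $B$ has a \emph{bounded $H_\infty$-calculus} if $\|f(B)\|\le C\|f\|_\infty$ on $H(\theta')$ for some $\theta'<\pi$.

Parameter-elliptic problems have this property after a shift. For smooth manifolds with boundary this is due to Duong \cite{Du}, after Seeley's work on imaginary powers \cite{Se}; see \cite{DDHPV} for coefficients of low regularity. Coriasco, Schrohe and Seiler \cite{CSS} treated conic manifolds with boundary, and \cite{SS}, \cite{RSS} cover larger classes of closed extensions. These proofs rest on a detailed description of the resolvent. For abstract operators a norm estimate is known to be insufficient: McIntosh and Yagi \cite{MY} and Baillon and Cl\'ement \cite{BC} gave counterexamples in Hilbert space, Kalton and Lancien \cite{KL} showed that maximal regularity can fail in $L_p$, and Fackler \cite{Fa1} showed that it does not extrapolate from $L_2$. Their examples are built from matrices or Schauder bases, cf.\ the survey \cite{Fa2}. The differential counterexamples in \cite{BMV} and \cite{Ni} depend on time. This leaves the possibility that an autonomous differential operator with smooth coefficients can never be sectorial without having the calculus.

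We show that such differential operators are in fact as general as abstract sectorial operators. On $\tz^2$, $\tz=\rz/2\pi\zz$, consider
\begin{equation}\label{T}
T(\sigma)=\sigma^4D_x^2D_y^2+\sigma^3q(D_y)+\sigma^2b,\qquad q(\eta)=\eta^3(2\eta+1),
\end{equation}
where $D=-i\partial$, $\sigma\ge1$, and $b=b(x,y)$ is a complex-valued real-analytic function. We form three operators from this family.

\smallskip
\noindent\textbf{1.} On $\rz_s\times\tz^2$ let
$$\Ac=D_s^4+\sigma^{-1}D_x^4+T(\sigma),\qquad\sigma=(1+s^2)^{1/4}.$$
Its principal symbol is positive. With $t=1/\sigma$ we have, near $s=\pm\infty$,
$$\Ac=t^{-4}\Big\{D_x^2D_y^2+t\,q(D_y)+t^2b+t^5D_x^4+\tfrac1{16}t^4\big(t^2\sqrt{1-t^4}\;t\partial_t\big)^4\Big\}.$$
Thus $\Ac$ is a fourth order cone differential operator in the sense of \cite{CSS}. We consider it in the spaces $\mathcal H^{0,\gamma}_p$, $\gamma\in\rz$, used there. These are the $L_p$-spaces for the measures $\sigma^a\,ds\,dx\,dy$, $a\in\rz$.

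\smallskip
\noindent\textbf{2.} On $\Omega=[0,1]_r\times\tz^3_{(x,y,z)}$ let $\Ab$ be the closure in $L_p(\Omega)$ of $-\Delta$ on the smooth functions with
\begin{equation}\label{bc}
u=0\ \text{ at }r=1,\qquad(\partial_r+D_z)u=\sigma^{-1}T(\sigma)u\ \text{ at }r=0,\qquad\sigma=1+D_z^2 .
\end{equation}
This is a differential boundary condition of order ten.

\smallskip
\noindent\textbf{3.} On $\tz^3$ let $\At=T(\sigma)$ with $\sigma=(1+D_z^2)^3$. Here we allow $\sigma b$ to be a polynomial of degree six in $D_z$ with real-analytic coefficients depending on $(x,y)$. Then $\At$ is a scalar differential operator, which we consider in $L_p(\tz^3)$.

\smallskip
Our main result is Theorem \ref{main}. Given $p$, $\Lambda$ and $M$, one can choose $b$ so that each of these operators is sectorial at infinity and has \emph{every} sectorial operator in $L_p(0,1)$ with constant $M$ as a high energy limit. A bounded $H_\infty$-calculus, bounded imaginary powers and $R$-sectoriality pass to such limits. Hence all abstract failures of these properties in $L_p$ occur for differential operators. Theorem \ref{example} gives, in each class, one operator that is sectorial at infinity for all $p$ and $\theta$, has unbounded imaginary powers for all $p$, and has maximal regularity only for $p=2$. We know of no earlier example of this kind with smooth coefficients.

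Our operators are not parameter-elliptic. The rescaled symbol degenerates for $\Ac$, the boundary symbol for $\Ab$, and the principal symbol for $\At$. So none of these three kinds of ellipticity can simply be replaced by a resolvent estimate. We make no claim about second order operators with real coefficients and classical boundary conditions.

The mechanism is a separation of scales. For large $\sigma$ the first two terms of $T(\sigma)$ confine the motion to functions of $x$ alone. Second order perturbation theory then produces an integral operator $\sigma G$ on these functions, and $G$ can be prescribed by the choice of $b$. Averaging by fast diffusion, see e.g.\ \cite{BKK}, and Schur complements are classical; here they are used to encode arbitrary matrices. Section \ref{s2} reduces sectorial operators to matrices, Section \ref{s3} analyzes $T(\sigma)$, Section \ref{s4} proves the main theorem, and Section \ref{s5} contains the example.

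\section{Sectorial operators and high energy limits}\label{s2}

Throughout, $1<p<\infty$, and $|\cdot|_p$ is the norm of $\ell_p^n$. We shall often use that
\begin{equation}\label{sector}
\lambda-r\in\Lambda,\qquad|\lambda-r|\ge c_\theta(|\lambda|+r)\qquad\forall\;\lambda\in\Lambda,\ r\ge0 .
\end{equation}

\subsection{High energy limits}
Let $X$ and $Y$ be $L_p$-spaces.

\begin{definition}
Let $A$ be sectorial at infinity in $X$ and $B$ sectorial in $Y$. We call $B$ a \emph{high energy limit} of $A$, with constant $C$, if there are numbers $\varrho_\nu\to\infty$ and operators $\iota_\nu:Y\to X$ with $\|\iota_\nu\|\le C$ such that, for all $u\in Y$ and $0\ne\lambda\in\Lambda$,
$$\liminf_{\nu\to\infty}\|\iota_\nu u\|\ge\|u\|/C,\qquad(A/\varrho_\nu-\lambda)^{-1}\iota_\nu u-\iota_\nu(B-\lambda)^{-1}u\longrightarrow0 .$$
\end{definition}

If $Y$ is finite-dimensional and $\iota$ maps into $\mathcal D(A)$, the last condition can be checked by means of
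\begin{equation}\label{intertwine}
(A/\varrho-\lambda)^{-1}\iota-\iota(B-\lambda)^{-1}=(A/\varrho-\lambda)^{-1}(\iota B-A\iota/\varrho)(B-\lambda)^{-1}.
\end{equation}

Write $\mathcal R(B)$ for the $R$-bound of $\{h(h+B)^{-1}\mid h>0\}$, cf.\ \cite{KW}. The operator $B$ is \emph{$R$-sectorial} if $\mathcal R(B)<\infty$.

\begin{lemma}\label{transfer}
Let $B$ be a high energy limit of $A$ with constant $C$, and let $A_c=c+A$ be sectorial and invertible.
\begin{itemize}
\item[a)] If $A_c$ has a bounded $H_\infty$-calculus, so does $B$.
\item[b)] If $B$ is injective and $\tau\in\rz$, then $\|B^{i\tau}\|\le C'\|A_c^{i\tau}\|$, where $C'$ depends only on $C$ and the sectoriality constant of $A_c$.
\item[c)] $\mathcal R(B)\le C^2\,\mathcal R(A_c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $c/\varrho_\nu\to0$, we may replace $A$ by $A_c$ in the definition. Applying the definition to finite Rademacher sums gives c). Dominated convergence in \eqref{dunford} shows that $f(A_c/\varrho_\nu)\iota_\nu u-\iota_\nu f(B)u\to0$. Hence
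$$\|f(B)\|\le C^2\sup_{\varrho>0}\|f(A_c/\varrho)\|,$$
which gives a). For b) take $f_n(z)=z^{i\tau}\big(n(n+z)^{-1}-(1+nz)^{-1}\big)$. Then $\|f_n(A_c/\varrho)\|\lesssim\|A_c^{i\tau}\|$, and $f_n(B)u\to B^{i\tau}u$ on the dense subspace $\mathcal D(B)\cap\operatorname{ran}B$.
\end{proof}

\subsection{Approximation by matrices}
Let $Y=L_p(0,1)$ and let $E_m$ be the conditional expectation onto the step functions on dyadic intervals of length $2^{-m}$. Then $E_mY$ is isometric to $\ell_p^{2^m}$. Compression to $E_mY$ need not preserve sectoriality. We repair this with a quasicentral approximate unit, a device due to Arveson \cite{Ar}; the weak compactness argument below is from Kalton \cite{Ka}.

\begin{proposition}\label{matrices}
Let $B$ be sectorial in $Y$ with constant $M$. There are $m_\nu\to\infty$ and operators $B_\nu'$ in $E_{m_\nu}Y$, sectorial with a constant $M'=M'(M,\theta)$, such that $(B'_\nu-\lambda)^{-1}E_{m_\nu}\to(B-\lambda)^{-1}$ strongly for all $0\ne\lambda\in\Lambda$.
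\end{proposition}

\begin{proof}
Implicit constants depend only on $M$ and $\theta$. For $h>0$ and $\lambda'=\lambda/(1-h\lambda)\in\Lambda$ we have
$$\big(B(1+hB)^{-1}-\lambda\big)^{-1}=\frac h{1-h\lambda}+\frac1{(1-h\lambda)^2}(B-\lambda')^{-1}.$$
So the bounded operators $B(1+hB)^{-1}$ are uniformly sectorial, and their resolvents converge to that of $B$ as $h\to0$. By a diagonal argument we may assume that $B$ is bounded. Fix $\eps>0$ and $m_0$, and then a number $K$ that is large compared with $\|B\|$ and $\|B\|^2/\eps$.

The commutators $[E_i,B]$ have finite rank, are bounded, and tend to $0$ strongly. Their bilinear forms are continuous functions on the product of the weakly compact unit balls of $Y$ and $Y^*$. By dominated convergence they tend to $0$ weakly in the space of such functions. Mazur's theorem provides a convex combination $U$ of $E_{m_0},\dots,E_m$, for some $m$, with $\|[U,B]\|$ as small as we wish. We have
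$$V:=K(1-U)=\sum_{i=m_0}^{m+1}v_i\Delta_i,\qquad0=v_{m_0}\le\dots\le v_{m+1}=K,$$
where $\Delta_{m_0}=E_{m_0}$, $\Delta_{m+1}=1-E_m$, and $\Delta_i=E_i-E_{i-1}$ otherwise. For any operator-valued $C^1$-function $g$, summation by parts gives
\begin{equation}\label{abel}
\Big\|\sum g(v_i)\Delta_i\Big\|\le\|g(K)\|+\int_0^K\|g'(v)\|\,dv .
\end{equation}

Let $\lambda\in\Lambda$ and $g(v)=(B+\eps+v-\lambda)^{-1}$. By \eqref{sector} and \eqref{abel}, $S=\sum g(v_i)\Delta_i$ has norm $\lesssim(\eps+|\lambda|)^{-1}$. Moreover,
$$(B+\eps+V-\lambda)S=1+\sum[V,g(v_i)]\Delta_i,\qquad[V,g]=-g[V,B]g .$$
By \eqref{abel} the last sum has norm $\lesssim K\eps^{-2}\|[U,B]\|$, and we choose $U$ so that this norm is at most $\frac12$. Then $B+\eps+V-\lambda$ has a right inverse of norm $\lesssim(\eps+|\lambda|)^{-1}$. It differs from the invertible operator $B+\eps+K-\lambda$ by an operator of finite rank, so it is invertible.

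Let $B'$ be the compression of $B+\eps+V$ to $E_mY$. On $(1-E_m)Y$ we have $V=K$. The Schur complement of $B+\eps+V-\lambda$ on $E_mY$ is therefore $B'-\lambda+O(\|B\|^2/K)$. Its inverse is a compression of $(B+\eps+V-\lambda)^{-1}$. By the choice of $K$ we obtain $\|(B'-\lambda)^{-1}\|\lesssim(\eps+|\lambda|)^{-1}$.

Finally, for $u\in E_{m_0}Y$ we have $(B'-\lambda)u=E_m(B-\lambda)u+\eps u$. The union over $m_0$ of the spaces $(B-\lambda)E_{m_0}Y$ is dense. Letting $m_0\to\infty$ and $\eps\to0$ gives the convergence.
\end{proof}

\section{A family of operators on the torus}\label{s3}

Tori carry normalized measure. The variables dual to $x,y,z$ are $\xi,\eta,k$. Let $P$ be the mean over $y$, let $P'$ be the mean over $x$, and put
$$Q=1-P,\qquad W=q(D_y)^{-1}P'Q,\qquad F=\sigma^4D_x^2D_y^2+\sigma^3q(D_y).$$
Thus $T=F+\sigma^2b$ and $FP=0$. Note that $q(\eta)\ge\eta^4$ for $|\eta|\ge1$.

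\subsection{Fourier multipliers}\label{mult}
We consider symbols on the sets where each variable is either frozen at $0$ or is real with modulus at least $1$. Call a symbol $a$ \emph{tame} if $|\zeta^\alpha\partial_\zeta^\alpha a|\le C|a|$ there for all $\alpha$ with entries $0$ or $1$, where $\zeta=(\xi,\eta,k)$. For families of symbols, $C$ is to be uniform. Products, quotients and square roots of tame symbols are tame. So is $a+a'$, provided $|a+a'|\gtrsim|a|+|a'|$. We use two classical facts.
\begin{itemize}
\item[(M)] If $|\zeta^\alpha\partial_\zeta^\alpha a|\le C$ for these $\alpha$, then $a$ is an $L_p$-multiplier of norm $\lesssim C$ (Marcinkiewicz \cite{Ma}). In particular, a tame symbol has multiplier norm $\lesssim\sup|a|$. This remains true if $k$ is restricted to one or two intervals.
\item[(S)] A matrix-valued sequence $a(k)$ is a multiplier on $L_p(\tz,\ell_p^n)$. Its norm is at most a constant, independent of $n$, times the sum of its supremum and its total variation. This follows from the theorem of M.~Riesz by summation by parts.
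\end{itemize}

\subsection{Choice of the potential}\label{potential}
Let $(B_j)$ be a sequence of square matrices of sizes $n_j$. Let $\beta_j$ be $1$ plus the sum of the moduli of the entries of $B_j$.

Number the pairs $(j,l)$, $1\le l\le n_j$, by $\nu=1,2,\dots$. Choose disjoint arcs $I_{jl}\subset\tz$ of measure $w_j>0$. Choose Fej\'er means $0\le\psi_{jl}\le1$ of their indicator functions with $\|\psi_{jl}-1_{I_{jl}}\|_1\le2^{-\nu}w_j$. Put
$$e_{jl}=e^{iN_{jl}x}\psi_{jl},\qquad e^*_{jl}=\overline{e_{jl}}\,/\|e_{jl}\|_2^2 .$$
We choose the integers $N_{jl}$ so that the $e_{jl}$ have disjoint spectra. We also arrange that, for fixed $j$, these spectra lie in an interval $[N_j,N_j+d_j]$, that these intervals are disjoint, and that
\begin{equation}\label{Nj}
1\le d_j\le N_j,\qquad\sum d_j^2/N_j<\infty .
\end{equation}
This is possible because the $j$-th group of spectra can be translated as a whole. Define
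$$J_ja=\sum_la_le_{jl},\qquad\Pi_ju=\Big(\int ue_{jl}^*\Big)_l,\qquad J=\sum_jJ_j,\qquad\Pi=(\Pi_j)_j .$$
Let $\ell_p(w)$ be the space of sequences $(a_j)$, $a_j\in\cz^{n_j}$, with $\sum w_j|a_j|_p^p<\infty$. Since $\|\psi_{jl}-1_{I_{jl}}\|_p\le(2^{-\nu}w_j)^{1/p}$, the map $J:\ell_p(w)\to L_p(\tz)$ is bounded for every $p$. Since $\|e_{jl}\|_2^2\ge w_j/4$, duality shows that $\Pi:L_p(\tz)\to\ell_p(w)$ is bounded as well. Clearly $\Pi J=1$. In particular,
\begin{equation}\label{Jnorm}
\|J_ja\|_p\sim w_j^{1/p}|a|_p\qquad\text{uniformly in }j.
\end{equation}

\begin{lemma}\label{encode}
There are numbers $0<\delta_j\le(2^j\beta_j)^{-1}$ with the following property. To each sequence $C=(C_j)$ of $n_j\times n_j$-matrices with entries bounded by $3\beta_j$ one can assign an entire function $b=b[C]$ on $\tz^2$ such that $PbP=0$ and
$$G:=-PbWbP=\sum_j\delta_j^2J_jC_j\Pi_j\qquad\text{on }L_p(\tz_x).$$
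The map $C\mapsto b[C]$ is affine, and each derivative of $b[C]$ is bounded uniformly in $C$.
\end{lemma}

\begin{proof}
For $b=\sum_{\eta\ne0}b_\eta(x)e^{i\eta y}$ and $u=u(x)$ we have $Pbu=0$ and
$$PbWbu=\sum_{\eta\ne0}q(\eta)^{-1}\,b_{-\eta}\int b_\eta u\,dx .$$
For the pair $(j,l)$ with number $\nu$ let $m=2\nu-1$ and $m'=2\nu$. The ratio $q(m)/q(-m)=(2m+1)/(2m-1)$ is injective in $m$. So there are $\alpha,\alpha'$ with
$$\frac\alpha{q(m)}+\frac{\alpha'}{q(m')}=-1,\qquad\frac\alpha{q(-m)}+\frac{\alpha'}{q(-m')}=0 .$$
Let $g_{jl}$ be the image under $J_j$ of the $l$-th column of $C_j$, and set
$$b_{-m}=b_{-m'}=\delta_jg_{jl},\qquad b_m=\delta_j\alpha e_{jl}^*,\qquad b_{m'}=\delta_j\alpha'e^*_{jl}.$$
These four frequencies contribute $\delta_j^2g_{jl}\int e^*_{jl}u$ to $Gu$, as required. The terms with index $j$ form a trigonometric polynomial. Choose $\delta_j$ so small that, for all admissible $C_j$, this polynomial is bounded by $2^{-j}$ on $\{|\operatorname{Im}x|,|\operatorname{Im}y|\le j\}$.
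\end{proof}

If $b$ is independent of $z$ we take $C_j=B_j$. Then
\begin{equation}\label{Gres}
(G-\lambda)^{-1}=J\Big(\bigoplus_j(\delta_j^2B_j-\lambda)^{-1}\Big)\Pi-\lambda^{-1}(1-J\Pi).
\end{equation}
Hence $G$ is sectorial in $L_p(\tz)$ if the $B_j$ are uniformly sectorial in $\ell_p^{n_j}$. Note also that $G$ has a smooth kernel.

\subsection{Reduction to functions of $x$}
The next lemma applies in two situations.
\begin{itemize}
\item[(I)] $X=L_p(\tz^2)$, and $\sigma\ge1$ and $\kappa>0$ are numbers.
\item[(II)] $X\subset L_p(\tz^3)$ consists of the functions whose $z$-frequencies lie in one or two given finite intervals, and $\sigma\ge1$ and $\kappa>0$ are tame functions of $D_z$.
\end{itemize}
We assume that $b$ is a bounded operator in $X$ with $PbP=0$, commuting with $D_z$ in case (II), and we put $G=-PbWbP$. Thus $\sigma$ and $\kappa$ commute with all operators below.

\begin{lemma}\label{schur}
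Let $Z$ be a Fourier multiplier whose symbol is tame and takes values in $-\Lambda$. Assume that
\begin{itemize}
\item[a)] $\kappa\le M_1|Z|$, and $Z+\sigma G$ is invertible in $PX$ with $\|\kappa(Z+\sigma G)^{-1}\|\le M_1$;
\item[b)] for $\xi=0$ and $|\eta|\ge1$,
$$\frac1\kappa+\frac{\sigma^2}{\sigma^3+\kappa}+\frac{\sigma|Z|}{\kappa(\sigma^3+\kappa)\eta^4}\le\eps .$$
\end{itemize}
If $\eps\le\eps_0$, then $T+Z$ is invertible in $X$ and $\|\kappa(T+Z)^{-1}\|\le C$. Here $\eps_0>0$ and $C$ depend only on $p$, $\theta$, $M_1$, $\|b\|$ and the tameness constants.
\end{lemma}

\begin{proof}
Let $L_0=F+Z$ and $L=L_0+\sigma^2Qb$, both acting in $QX$. By \eqref{sector}, the symbol of $L_0$ is tame and satisfies $|L_0|\gtrsim F+|Z|\gtrsim\sigma^3+\kappa$. Hence (M) gives $\|(\sigma^3+\kappa)L_0^{-1}\|\lesssim1$ and $\|\sigma^2L_0^{-1}\|\lesssim\eps$. For small $\eps$ it follows that $L$ is invertible, with
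\begin{equation}\label{Lest}
\|(\sigma^3+\kappa)L^{-1}\|\lesssim1,\qquad\|\sigma^2L^{-1}\|\lesssim\eps .
\end{equation}
On $QX$ we have the identity
$$\sigma^4L^{-1}-\sigma W=-(\sigma^3L_0^{-1})Qb\,(\sigma^3L^{-1})+\sigma^4L_0^{-1}(1-P')-\sigma Z\,q(D_y)^{-1}L_0^{-1}P'.$$
The first term on the right is bounded. So is the second, since $F\ge\sigma^4$ when $|\xi|,|\eta|\ge1$. By b) and (M), the whole right-hand side $E$ satisfies $\|\kappa^{-1}E\|\lesssim\eps$.

The Schur complement of $T+Z$ on $PX$ is
$$S=Z-\sigma^4PbL^{-1}QbP=Z+\sigma G-PbEQbP .$$
By a) it is invertible for small $\eps$, and $\|\kappa S^{-1}\|\lesssim1$. Now
$$(T+Z)^{-1}=L^{-1}Q+(P-\sigma^2L^{-1}QbP)\,S^{-1}(P-\sigma^2PbL^{-1}Q),$$
and \eqref{Lest} completes the proof.
\end{proof}

If $Z=\delta D_x^4-\lambda$ with $\delta\ge0$ and $\lambda\in\Lambda$, and $\kappa=|\lambda|\ge1$, then b) holds with $\eps\lesssim|\lambda|^{-1/3}$, uniformly in $\sigma$ and $\delta$.

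We also need approximately invariant subspaces.

\begin{lemma}\label{corrector}
Let $\sigma\ge1$ be a number, let $b$ be a smooth function with $PbP=0$, and let $u=u(x)$ be smooth. Put
$$V(\sigma)u=u-\sigma^2F^{-1}Qbu+\sigma F^{-1}QbWbu .$$
Then, in every $C^N$-norm on $\tz^2$,
$$V(\sigma)u=u+O(\sigma^{-1}),\qquad T(\sigma)V(\sigma)u=\sigma Gu+O(1),\qquad\partial_\sigma^iV(\sigma)u=O(1).$$
The bounds depend only on $N$, $i$, $u$ and bounds for finitely many derivatives of $b$.
\end{lemma}

\begin{proof}
We have $\sigma^3F^{-1}Q=W+\sigma^{-1}W'$, where the symbol of $W'$ is bounded by $1$. The $\sigma$-derivatives of the symbols $\sigma^2/F$ and $\sigma/F$, $\eta\neq0$, are bounded too. Working in $L_2$-Sobolev spaces, we obtain the first and third claims. Since $Qbu=bu$,
\begin{align*}
FV(\sigma)u&=-\sigma^2bu+\sigma QbWbu,\\
\sigma^2bV(\sigma)u&=\sigma^2bu-\sigma bWbu+O(1).
\end{align*}
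The sum is $-\sigma PbWbu+O(1)$.
\end{proof}

\section{Universal differential operators}\label{s4}

The purpose of this section is to prove the following result. For $\Ac$, all statements hold in $\mathcal H_p^{0,\gamma}$ for every $\gamma\in\rz$.

\begin{theorem}\label{main}
Let $1<p<\infty$, a sector $\Lambda$ and $M\ge1$ be given. Each of the three classes $\Ac$, $\Ab$, $\At$ contains an operator $A$ with real-analytic coefficients such that
\begin{itemize}
\item[i)] $A$ is sectorial at infinity with respect to $\Lambda$;
\item[ii)] every operator in $L_p(0,1)$ that is sectorial with respect to $\Lambda$ with constant $M$ is a high energy limit of $A$.
\end{itemize}
For $\Ac$ and $\At$ the minimal and the maximal extension coincide, so no choice of domain is involved.
\end{theorem}

We deduce it from a statement about matrices.

\begin{theorem}\label{realize}
Let $(B_j)$ be a sequence of square matrices. Each of the three classes contains an operator $A$, depending only on this sequence, with the following properties for all $p$ and $\Lambda$ for which the $B_j$ are uniformly sectorial in $\ell_p^{n_j}$.
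\begin{itemize}
\item[i)] $A$ is sectorial at infinity, and the last statement of Theorem {\rm\ref{main}} holds.
\item[ii)] There is a constant $C$ such that for all large $j$ one can find $\varrho_j\ge j$ and a linear map $\iota_j:\cz^{n_j}\to\mathcal D(A)$ with
$$|u|_p/C\le\|\iota_ju\|\le C|u|_p,\qquad\|\varrho_j^{-1}A\iota_ju-\iota_jB_ju\|\le|u|_p/j .$$
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $M'$ be as in Proposition \ref{matrices}. For each $n$ take a countable dense subset of the set of $n\times n$-matrices that are sectorial in $\ell_p^n$ with constant $M'$. Arrange all these matrices in a sequence $(B_j)$ in which each occurs infinitely often, and apply Theorem \ref{realize}.

Given $B$, take $B'_\nu$ from Proposition \ref{matrices}. Choose $j=j(\nu)\ge\nu$ with $\|B_j-B'_\nu\|\le1/\nu$. By \eqref{intertwine}, the numbers $\varrho_{j(\nu)}$ and the maps $\iota_{j(\nu)}E_{m_\nu}$ exhibit $B$ as a high energy limit of $A$.
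\end{proof}

The three classes are treated in Propositions \ref{cone}, \ref{bdy} and \ref{tor}. Each time, i) follows from Lemma \ref{schur} and ii) from Lemma \ref{corrector}. For ii) it suffices to find, for fixed $j$ and arbitrarily large $\varrho$, a map $\iota$ with
\begin{equation}\label{goal}
\|\iota u\|\sim|u|_p\ \text{ uniformly in }j,\qquad\|A\iota-\varrho\,\iota B_j\|=O_j(1).
\end{equation}
Here $O_j$ indicates a bound that may depend on $j$ but not on the large parameter. In the first two cases $b=b[(B_j)]$, so that $GJ_j=\delta_j^2J_jB_j$.

\subsection{The cone operator}

\begin{proposition}\label{cone}
Theorem {\rm\ref{realize}} holds for $\Ac$.
\end{proposition}

\begin{proof}
Write $A=\Ac=D_s^4+\wt T(s)$, where $\wt T=T(\sigma)+\sigma^{-1}D_x^4$ is elliptic on $\tz^2$ with domain $H^4_p(\tz^2)$.

\emph{Step 1: Fixed $s$.} On functions of $x$ we have
$$-\lambda(\sigma G+\sigma^{-1}D_x^4-\lambda)=(\sigma G-\lambda)(\sigma^{-1}D_x^4-\lambda)-GD_x^4 .$$
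The operator $GD_x^4$ is bounded. By \eqref{Gres} and (M), the two factors on the right have inverses of norm $\lesssim|\lambda|^{-1}$, uniformly in $\sigma$. So condition a) of Lemma \ref{schur} holds for $Z=\sigma^{-1}D_x^4-\lambda$, $\kappa=|\lambda|$ and large $\lambda\in\Lambda$. Therefore $r(s,\lambda)=(\wt T(s)-\lambda)^{-1}$ exists for large $\lambda\in\Lambda$, with norm $\lesssim|\lambda|^{-1}$, uniformly in $s$.

Let $F_1=F+\sigma^{-1}D_x^4$. The equation for $r$ gives $\|F_1r\|\lesssim1+\sigma^2/|\lambda|$. By (M), each of the three summands of $F_1$ is dominated by $F_1$ in $L_p$. Since $|\partial_s^i\sigma^a|\lesssim\sigma^{a-2}$ for $i\ge1$, it follows that $(\partial_s^i\wt T)r$ is bounded. Hence $\|\partial_s^ir(s,\lambda)\|\lesssim|\lambda|^{-1}$ for all $i$.

\emph{Step 2: A parametrix.} Let $a(s,\tau)=r(s,\lambda-\tau^4)$ and $[\tau]=|\tau|+|\lambda|^{1/4}$. By Step 1 and \eqref{sector},
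$$\|\partial_s^i\partial_\tau^na(s,\tau)\|\lesssim[\tau]^{-4-n}.$$
Suppose an operator-valued symbol satisfies such estimates with some order $-\nu<0$ in place of $-4$. Its part where $[\tau]\sim h$ has a kernel of norm $\lesssim h^{1-\nu}(1+h|s-s'|)^{-N}$ for every $N$. Summing over dyadic $h\gtrsim|\lambda|^{1/4}$ shows that the associated pseudodifferential operator has norm $\lesssim|\lambda|^{-\nu/4}$ in $L_p(\rz,L_p(\tz^2))$ with any power of $\sigma$ as weight.

Let $S$ be the operator with symbol $a$. Then $\|S\|\lesssim|\lambda|^{-1}$, and $\partial_s^iS$ is bounded for $i\le3$. Moreover $(A-\lambda)S=1+S'$, where $S'$ has the symbol $\sum_{i=1}^4\binom4i\tau^{4-i}D_s^ia$ of order $-1$. Thus $\|S'\|\lesssim|\lambda|^{-1/4}$.

By interior ellipticity, $Su$ is locally in $H^4_p$. If $\chi\in C_c^\infty(\rz)$ equals $1$ near $0$, then $\chi(s/n)Su\to Su$ in the graph norm. Hence $S$ maps into $\mathcal D(A_{\min})$, and $A_{\min}-\lambda$ is surjective for large $\lambda\in\Lambda$. The same argument, with the transposes of the $r(s,\lambda)$, applies to the formal transpose of $A$ in the dual space. Therefore $A_{\max}-\lambda$ is injective. So $A_{\min}=A_{\max}$, with resolvent $S(1+S')^{-1}$. This proves i).

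\emph{Step 3: The maps $\iota$.} Fix $0\ne\chi\in C_c^\infty(-1,1)$. For large $s_0$ put
$$\iota u=c\,\chi(s-s_0)\,V(\sigma(s))J_ju,\qquad\varrho=\delta_j^2\sigma(s_0).$$
On the support we have $\sigma(s)=\sigma(s_0)+O(1)$, and all derivatives of $\sigma$ are bounded. By \eqref{Jnorm} and Lemma \ref{corrector}, a suitable normalizing constant $c$ gives \eqref{goal}.
\end{proof}

\subsection{The Laplacian}
As in the $\bar\partial$-Neumann problem, the operator $\partial_r+D_z$ in \eqref{bc} annihilates the harmonic boundary layers $e^{-kr+ikz}$, $k>0$. These layers will carry the matrices.

\begin{proposition}\label{bdy}
Theorem {\rm\ref{realize}} holds for $\Ab$.
\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda$ be large and $\sigma=1+k^2$. Define the symbols
$$\mu=(\xi^2+\eta^2+k^2-\lambda)^{1/2},\qquad Z_0=\mu-k,\qquad K(r)=\frac{\sinh\mu(1-r)}{\sinh\mu}.$$
Then $|\arg\mu|\le(\pi-\theta)/2$. For $m=2^l|\lambda|^{1/2}$, $l=0,1,\dots$, let $\chi_m$ be the projection onto the frequencies with $m^2\le k^2+|\lambda|<4m^2$, and let $X_m=\chi_mL_p(\tz^3)$. The $\chi_m$ are uniformly bounded. On $X_m$ we have $\operatorname{Re}\mu\gtrsim|\mu|\gtrsim m$, so (M) gives
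\begin{equation}\label{poisson}
\|K(r)\chi_m\|\lesssim e^{-cmr},\qquad\|\mu(\coth\mu-1)\chi_m\|\lesssim e^{-cm}.
\end{equation}

Put $v=\xi^2+\eta^2-\lambda$. For $k\ge0$ we have $Z_0=v/(\mu+k)$, and for $k\le0$ we have $Z_0=\mu+|k|$. In both cases $\arg(\mu+|k|)$ lies between $0$ and $\frac12\arg v$. Hence $Z_0$ is tame, takes values in $-\Lambda$, and satisfies
\begin{equation}\label{Z0}
|\mu Z_0|\gtrsim|v|,\qquad\partial_kZ_0=-Z_0/\mu,\qquad|Z_0|\gtrsim\omega:=|\lambda|/m\ \text{ on }X_m .
\end{equation}

\emph{Step 1: $\|(Z_0+G)^{-1}\|\lesssim1/\omega$ in $PX_m$.} Here $\eta=0$. Let $z_j(k)$ be the value of $Z_0$ at $\xi=N_j$. Define $\wt Z$ to be $z_j(k)$ for $N_j\le\xi\le N_j+d_j$, and $Z_0$ for all other $\xi$. Then $\wt ZJ_j=z_jJ_j$ and $\Pi_j\wt Z=z_j\Pi_j$, so that
$$\wt Z(\wt Z+G)^{-1}=1-J\Pi+J\Big(\bigoplus_jz_j(z_j+\delta_j^2B_j)^{-1}\Big)\Pi .$$
The matrices $z_j(z_j+\delta_j^2B_j)^{-1}$ are uniformly bounded. By \eqref{Z0} their $k$-derivatives are $O(1/m)$, and $|k|<2m$ on $X_m$. By (S), the displayed operator is uniformly bounded.

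For $N_j\le\xi\le N_j+d_j$ we have $Z_0-\wt Z=(\xi^2-N_j^2)/(\mu(\xi)+\mu(N_j))$. Apply (M) in the variable $k$ to each such integer $\xi$ separately, and use \eqref{Z0}. This gives
$$\|(Z_0-\wt Z)\wt Z^{-1}\|\lesssim\sum_j\frac{d_j^2N_j}{N_j^2+|\lambda|},$$
which tends to $0$ as $|\lambda|\to\infty$ by \eqref{Nj}. Since $\|Z_0^{-1}\|\lesssim1/\omega$, the claim follows from a Neumann series.

\emph{Step 2: The operator on the boundary.} We apply Lemma \ref{schur} in $X_m$ with $Z=\sigma Z_0$ and $\kappa=\sigma\omega$. Condition a) holds by Step 1. At $\xi=0$ we have $|Z_0|\lesssim m+|\eta|$. As $m^2\le\sigma+|\lambda|$, the sum in b) is
$$\lesssim\frac1{\sigma\omega}+\frac\sigma{\sigma^2+\omega}+\frac{\sigma+|\lambda|}{|\lambda|(\sigma^2+\omega)} .$$
At each frequency, either $\sigma\ge m^2/2\ge|\lambda|/2$, or $|\lambda|\ge m^2/2$ and thus $\omega\gtrsim|\lambda|^{1/2}$. In both cases the sum tends to $0$ as $|\lambda|\to\infty$, uniformly in $m$. Together with \eqref{poisson} we conclude that
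$$\mathcal M=\mu\coth\mu-D_z+\sigma^{-1}T(\sigma)$$
is invertible in $X_m$, with $\|\mathcal M^{-1}\|\lesssim m/|\lambda|$.

\emph{Step 3: The resolvent.} Let $R_D$ be the resolvent of the Dirichlet Laplacian on $\Omega$, which has norm $\lesssim|\lambda|^{-1}$. A smooth function $u$ satisfies $(-\Delta-\lambda)u=f$ and \eqref{bc} if and only if
$$u=R_Df+K(r)\varphi,\qquad\mathcal M\varphi=\int_0^1K(r')f(r')\,dr',$$
where $\varphi=u|_{r=0}$. Decompose $\varphi=\sum\chi_m\varphi$. Then Step 2 and \eqref{poisson} give, with norms in $L_p(\tz^3)$,
$$\|K(r)\varphi\|\lesssim\frac1{|\lambda|}\int_0^1\sum_mme^{-cm(r+r')}\|f(r')\|\,dr'\lesssim\frac1{|\lambda|}\int_0^1\frac{\|f(r')\|}{r+r'}\,dr'.$$
Hilbert's inequality, which \cite{CSS} uses in the same way for singular Green terms, yields $\|u\|\lesssim\|f\|/|\lambda|$ in $L_p(\Omega)$.

If $f$ is smooth and has finitely many $z$-frequencies, the equation for $\varphi$ has a solution by Step 2. For fixed $k$, the operator $\mathcal M$ is the sum of a smooth potential and a multiplier of modulus $\gtrsim|\xi|+|\eta|$ at infinity. So $\varphi$ is smooth. Hence $-\Delta-\lambda$ has dense range on the smooth functions satisfying \eqref{bc}, and i) follows.

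\emph{Step 4: The maps $\iota$.} For a large integer $k$ put
$$\varphi=V(\sigma)J_ju,\qquad\psi=\sigma^{-1}T(\sigma)\varphi=\delta_j^2J_jB_ju+O_j(k^{-2}).$$
The function $U=e^{-kr+ikz}(\varphi+r\psi)$ satisfies the condition at $r=0$, and
$$-\Delta U=e^{-kr+ikz}\big(2k\psi+(D_x^2+D_y^2)(\varphi+r\psi)\big).$$
Let $\iota u=(k/w_j)^{1/p}\chi(r)U$, where $\chi$ equals $1$ near $0$ and vanishes near $1$. The functions $e^{-kr}$ and $kre^{-kr}$ both have $L_p(0,1)$-norm $\sim k^{-1/p}$. Hence \eqref{goal} holds with $\varrho=2k\delta_j^2$.
\end{proof}

\subsection{The operator on the three-torus}
Substituting a function of $D_z$ for $\sigma$ in $\sigma G$ would require $R$-sectoriality of $G$. We avoid this by letting $B_j$ act, in effect, at a single frequency $k_j$.

\begin{proposition}\label{tor}
Theorem {\rm\ref{realize}} holds for $\At$.
\end{proposition}

\begin{proof}
Let $\sigma=(1+k^2)^3$. For positive integers $k_j$, to be chosen below, put
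$$C_j(k)=\sigma^{-1}\big(k^2B_j+\beta_jk^4(k/k_j-1)^2\big).$$
These matrices, and the coefficients of the polynomials $\sigma C_j(k)$, have entries bounded by $3\beta_j$. Let $b$ act at the frequency $k$ as the function $b[C(k)]$. Since $b[\,\cdot\,]$ is affine, $\sigma b$ is a polynomial of degree at most six in $D_z$ with entire coefficients, and $b$ is bounded in $L_p(\tz^3)$.

As in \eqref{Gres}, the resolvent of $\sigma G$ is built from the multipliers
$$r_j(k)=\big(\delta_j^2k^2B_j+c_j(k)-\lambda\big)^{-1},\qquad c_j(k)=\delta_j^2\beta_jk^4(k/k_j-1)^2 .$$
By \eqref{sector}, $\|r_j(k)\|\lesssim(|\lambda|+c_j(k))^{-1}$. The function $c_j\ge0$ is monotone on each of four intervals covering $\rz$. So $\lambda/(c_j-\lambda)$ has uniformly bounded variation. For $k\ne0,k_j$,
$$\Big\|\lambda r_j(k)-\frac\lambda{c_j(k)-\lambda}\Big\|\lesssim\frac{\delta_j^2k^2\beta_j}{c_j(k)}=\Big(\frac1k+\frac1{k_j-k}\Big)^2 .$$
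The sum of these terms over $k$ is bounded independently of $k_j$, and at $k=0,k_j$ the difference is bounded. By (S) we obtain $\|\lambda(\sigma G-\lambda)^{-1}\|\lesssim1$.

Lemma \ref{schur}, with $Z=-\lambda$ and $\kappa=|\lambda|$, now gives $\|(\At-\lambda)^{-1}\|\lesssim|\lambda|^{-1}$ for large $\lambda\in\Lambda$ on the functions with $|k|\le N$, uniformly in $N$. For $u$ in the maximal domain, the partial Fourier sums in $z$ converge to $u$ in the graph norm. On $\{|k|\le N\}$ the operator is a Fourier multiplier plus a bounded operator, so trigonometric polynomials form a core there. This proves i).

At $k=k_j$ we have $\sigma GJ_j=\varrho_jJ_jB_j$ with $\varrho_j=\delta_j^2k_j^2\le\sigma(k_j)$. Put
$$\iota_ju=w_j^{-1/p}e^{ik_jz}\,V(\sigma(k_j))J_ju,$$
where $V$ is formed with $b[C(k_j)]$. Lemma \ref{corrector} gives \eqref{goal}. Its error bounds hold in the supremum norm and, by Lemma \ref{encode}, do not depend on the sequence $(k_i)$. Hence we obtain ii) by letting $k_j$ grow fast enough, and the choice is independent of $p$.
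\end{proof}

\section{Example: Analytic semigroups without $H_\infty$-calculus}\label{s5}

Recall that $A$ has \emph{maximal regularity} in $X$ if, for every $f\in L_2(0,1;X)$, the solution of $u'+Au=f$, $u(0)=0$, satisfies $u',Au\in L_2(0,1;X)$. In a Hilbert space this holds whenever $-A$ generates an analytic semigroup. In $L_p$ it implies that $c+A$ is $R$-sectorial for large $c$, see \cite{We}, \cite{KW}.

\begin{theorem}\label{example}
Each of the classes $\Ac$, $\Ab$, $\At$ contains an operator $A$ with real-analytic coefficients that has the following properties for all $1<p<\infty$, and for $\Ac$ also for all weights $\gamma$.
\begin{itemize}
\item[a)] $A$ is sectorial at infinity with respect to $\Lambda(\theta)$ for every $\theta>0$. Thus $-A$ generates a semigroup that is analytic in the right half-plane.
\item[b)] Whenever $c+A$ is sectorial and invertible, $(c+A)^i$ is unbounded. In particular, $c+A$ has no bounded $H_\infty$-calculus of any angle.
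\item[c)] $A$ has maximal regularity if and only if $p=2$.
\end{itemize}
\end{theorem}

The matrices we need are Schauder multipliers, in the tradition of \cite{BC}, \cite{KL}, \cite{Fa1}. We give a direct construction that works for all $p$ at once.

\begin{lemma}\label{dyadic}
There are invertible matrices $B^{(n)}$, $n\ge1$, that are uniformly sectorial in $\ell_p$ for every $p$ and $\theta$, and satisfy
$$\|(B^{(n)})^i\|\ge2n^{1/p},\qquad\mathcal R(B^{(n)})\ge c_pn^{1/p-1/2}-1 .$$
\end{lemma}

\begin{proof}
Let $Y_n=E_nL_p(0,1)$. We work in the $\ell_p$-sum $Y_n^n\oplus Y_n$, whose first $n$ summands are numbered $0,\dots,n-1$. Put
$$\Gamma g=(E_0g,\dots,E_{n-1}g),\qquad U(f,g)=(f+\Gamma g,g).$$
Call a half-open dyadic interval of length $2^{-m}$ a node if $m<n$, and a leaf if $m=n$. For a node $I$ let $\Delta_I$ be multiplication by $1_I$ in the $m$-th summand of $Y_n^n$. For a leaf $I$ let it be multiplication by $1_I$ in the last summand. List nodes and leaves as $I_1,I_2,\dots$ by increasing left endpoint, with longer intervals first in case of a tie. Set
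$$\mathcal E_l=U^{-1}\sum_{i\le l}\Delta_{I_i}\,U .$$

Let $[0,x)$ be the union of the leaves among $I_1,\dots,I_l$. The diagonal entries of $\mathcal E_l$ are contractions. Its off-diagonal entry maps $g$ to a function that vanishes on all nodes not containing $x$. On a node $I\ni x$ this function is constant. It equals the mean of $g1_{[x,1)}$ over $I$ if $I$ is among $I_1,\dots,I_l$, and it is $0$ otherwise. For the nodes $I\ni x$, the halves of $I$ not containing $x$ are disjoint, and on each of them the dyadic maximal function of $g$ dominates this mean. By the maximal inequality, $\|\mathcal E_l\|\le C_p$, independently of $l$ and $n$.

Now put
$$B^{(n)}=U^{-1}\sum_la_l\Delta_{I_l}\,U,\qquad a_l=e^{\pi\nu_l},$$
where the $\nu_l$ are increasing integers, odd for nodes and even for leaves. Summation by parts shows that the $B^{(n)}$ are uniformly sectorial for every $p$ and $\theta$. We have $(B^{(n)})^i(f,g)=(-f-2\Gamma g,g)$. Taking $(f,g)=(0,1)$ gives the first lower bound.

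Let the $\nu_l$ increase so fast that, for suitable $h_l>0$,
$$\sum_l\|h_l(h_l+B^{(n)})^{-1}-\mathcal E_l\|\le1$$
in all $\ell_p$-norms. It remains to estimate the $R$-bound of the $\mathcal E_l$. For a node $I$ let $g_I$ be the indicator function of its right half, and let $l(I)$ be the index of the last leaf in its left half. Then $\mathcal E_{l(I)}(0,g_I)$ equals $\frac12$ on the node $I$. Consequently
$$\Big\|\Big(\sum_I|\mathcal E_{l(I)}(0,g_I)|^2\Big)^{1/2}\Big\|_p\ge\tfrac12n^{1/p},\qquad\Big\|\Big(\sum_I|g_I|^2\Big)^{1/2}\Big\|_p\le n^{1/2}.$$
Khintchine's inequality gives the second lower bound.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{example}}]
Apply Theorem \ref{realize} to a sequence in which every $B^{(n)}$ and its transpose occur infinitely often. This gives a). By \eqref{intertwine}, all these matrices are high energy limits of $A$ with a common constant. Lemma \ref{transfer} b) and Lemma \ref{dyadic} now give b).

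For $p<2$, Lemma \ref{transfer} c) shows that $c+A$ is not $R$-sectorial. For $p>2$ the transposes give the same conclusion, since $R$-bounds in $L_p$ pass to the dual space. This proves c).
\end{proof}

Maximal accretive operators in a Hilbert space have a bounded $H_\infty$-calculus, see \cite{Ha}. So for $p=2$ there is no equivalent Hilbert norm in which the semigroups of Theorem \ref{example} satisfy $\|e^{-tA}\|\le e^{ct}$. In particular, the heat equation on $\Omega$ with the boundary condition \eqref{bc} can be well posed in $L_2$, with an analytic semigroup, although it admits no energy estimate of this form.

\end{document}
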